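\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[hcentering, vcentering, total={5.9in, 8.2in}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}

\title{A short proof of the bound on contact surgery distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kegel, Nonino, and Yadav proved that the contact surgery distance of two contact $3$-manifolds exceeds their topological surgery distance by at most $5$. We give a short proof of this theorem, which also lowers the constant to $3$. The idea is to perform one and the same contact $(+1)$-surgery on both manifolds, along a knot provided by the Pontryagin construction.
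\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ding and Geiges \cite{DG04}, any two closed contact $3$-manifolds are related by contact $(\pm1)$-surgeries. The \emph{contact surgery distance} $cs_{\pm1}((M,\xi),(N,\xi'))$ is the least $n$ such that contact $(\pm1)$-surgery on some $n$-component Legendrian link turns $(M,\xi)$ into $(N,\xi')$. Its smooth counterpart $s_\Z(M,N)$ is defined in the same way with integral Dehn surgeries. The main theorem of Kegel, Nonino, and Yadav \cite{KNY} says that $s_\Z\leq cs_{\pm1}\leq s_\Z+5$. We prove it in the following stronger form.

\begin{theorem}\label{thm:main}
Any two contact $3$-manifolds $(M,\xi)$ and $(N,\xi')$ satisfy
$$s_\Z(M,N)\leq cs_{\pm1}\big((M,\xi),(N,\xi')\big)\leq s_\Z(M,N)+3.$$
\end{theorem}

In particular the constant $5$ is not sharp, a point left open in \cite{KNY}. For $(M,\xi)=(S^3,\xi_{std})$, Theorem~\ref{thm:main} is due to Etnyre, Kegel, and Onaran \cite{EKO}.

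\begin{remark}
The proof also covers the version for rational surgeries in \cite{KNY}, see Theorem~\ref{thm:general}. Moreover, the constant in Theorem~\ref{thm:main} drops to $2$, except possibly for two tight structures on the same manifold, see Corollary~\ref{cor:two}.
\end{remark}

In \cite{KNY} the five extra surgeries serve three purposes. One surgery makes $\xi$ overtwisted, so that the smooth surgeries can be realised by contact surgeries. Two surgeries form a Lutz twist \cite{DGS05}, which corrects Gompf's $\Gamma$-invariant; this is verified by following spin structures through Kirby moves. The last two correct the $3$-dimensional invariant, using the computation of the contact surgery numbers of all overtwisted $3$-spheres in \cite{EKO}.

We use none of these corrections. Instead, a single knot serves all three purposes, up to one parity. Being stabilised, it creates an overtwisted disk. Its homology class and framing remove the $2$-dimensional obstruction, and its rotation number reduces the $3$-dimensional obstruction modulo $2$. To state this, we write $\eta(L)$ for the result of contact $(+1)$-surgery on $L$, which makes sense for any plane field $\eta$ that is contact near the Legendrian knot $L$. The difference class $d(\eta,\eta')\in H_1(N;\Z)$ and the overtwisted structure $\xi_1$ on $S^3$ are recalled in Section~\ref{sec:homotopy}.

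\begin{proposition}\label{prop:key}
Let $\eta$ and $\eta'$ be plane fields on $N$ that agree and are contact near an oriented Legendrian knot $L_0$ with $[L_0]=-d(\eta,\eta')$. Then every neighbourhood of $L_0$ contains a stabilised Legendrian knot $L$ such that $\eta'(L)$ is homotopic to $\eta(L)$ or to $\eta(L)\#\xi_1$.
\end{proposition}

Beyond basic facts on Legendrian knots, the proof of Theorem~\ref{thm:main} quotes the cancellation lemma, Eliashberg's theorem on overtwisted structures, the Pontryagin construction, and the homotopy class of $\xi_1$. The device of carrying out smooth surgeries inside an overtwisted manifold comes from \cite{EH02,DGS04} and is also used in \cite{KNY}. Adjusting a Hopf invariant by means of unknots and trefoils is familiar from the proof of the Lutz--Martinet theorem \cite[Section~4.3]{Geiges}. The closest precursor of Proposition~\ref{prop:key} known to us is the result of \cite{EKO} that every overtwisted $3$-sphere with even $d_3$-invariant arises from $(S^3,\xi_{std})$ by one contact $(+1)$-surgery and one contact $(-1)$-surgery.

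\subsection*{Conventions}
The manifolds $M$ and $N$ are closed, connected, and oriented, and diffeomorphisms preserve orientations. Plane fields are cooriented and contact structures are positive. Seifert surfaces are embedded, oriented, and connected. The $d_3$-invariant is normalised to vanish on $(S^3,\xi_{std})$.

\section{Background on contact surgery}

We collect the contact geometry that we need; a general reference is \cite{Geiges}. Every oriented Legendrian knot is the core of a \emph{standard neighbourhood}
$$\big(S^1\times D^2,\ \ker(\cos\theta\,dx-\sin\theta\,dy)\big).$$
Note that $\partial_\theta$ is a nowhere vanishing section of these contact planes. Contact surgery replaces this neighbourhood by a tight solid torus. It is defined for every non-zero coefficient, measured against the contact framing. For the coefficients $\pm1$ the new solid torus is unique, and we fix a model for it.

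The operation is local. Hence it applies to any plane field $\eta$ on $N$ that is contact near a Legendrian knot $L$, and homotopies of $\eta$ that are constant near the standard neighbourhood carry over to the surgered manifold. We denote the result of contact $(+1)$-surgery by $(N(L),\eta(L))$.

\begin{lemma}[Cancellation lemma \cite{DG01,DG04}]\label{lem:cancel}
The solid torus glued in by a contact $(\pm1)$-surgery is a standard neighbourhood of a Legendrian knot. Contact $(\mp1)$-surgery on that knot undoes the surgery.\qed
\end{lemma}

A Legendrian link in the surgered manifold can be perturbed off the core of the new solid torus, and then pushed out of this solid torus along the contact vector field $x\partial_x+y\partial_y$. Thus $n$ successive contact $(\pm1)$-surgeries amount to surgery on an $n$-component link.

\begin{theorem}[Eliashberg \cite{Eliashberg}, see also {\cite[Theorems~1.1 and~1.2]{BEM}}]\label{thm:Eliashberg}
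\leavevmode
\begin{enumerate}
\item Let $A$ be a closed tubular neighbourhood of a link. A plane field that is contact near $A$ is homotopic, relative to a neighbourhood of $A$, to a contact structure with an overtwisted disk outside $A$.
\item Overtwisted contact structures that are homotopic as plane fields are isotopic.\qed
\end{enumerate}
\end{theorem}

The next fact is well known. The argument is the one given for the unknot in \cite[Section~1]{DGS04}.

\begin{lemma}\label{lem:OT}
Contact $(+1)$-surgery on a stabilised Legendrian knot in a contact manifold yields an overtwisted contact manifold.
\end{lemma}

\begin{proof}
A Legendrian knot and its Legendrian push-off cobound an annulus that induces the contact framing on both. Stabilising the first knot, away from the push-off, lowers its contact framing by one. The annulus then induces the surgery framing on it, and is capped off by the surgery. The resulting disk induces the contact framing on its Legendrian boundary, so the surgered manifold is overtwisted.
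\end{proof}

\section{The homotopical difference of two plane fields}\label{sec:homotopy}

In a trivialisation of $TN$, a plane field is the same as a map to $S^2$, given by its positive unit normal. Changing this map inside a ball defines the usual action of $\pi_3(S^2)=\Z$ on homotopy classes of plane fields. We write $\eta[h]$ for the result of acting on $\eta$ by the element with Hopf invariant $h$. On $S^3$ a generator changes $d_3$ by $\pm1$ \cite[Section~4]{Gompf}. We need a single example.

\begin{lemma}[{\cite[Section~4]{DGS04}}]\label{lem:xi1}
Contact $(+1)$-surgery on a Legendrian unknot with $\tb=-2$ in $(S^3,\xi_{std})$ yields an overtwisted structure $\xi_1$ on $S^3$ with $d_3(\xi_1)=1$.\qed
\end{lemma}

So $\xi_1$ is homotopic to $\xi_{std}[\varepsilon]$ for a fixed sign $\varepsilon\in\{\pm1\}$, whose value will not matter. Performed in a Darboux ball of $\eta$, this one surgery produces the connected sum $\eta\#\xi_1$, which is homotopic to $\eta[\varepsilon]$.

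Next we recall the Pontryagin construction for a pair of plane fields $\eta,\eta'$ on $N$, compare \cite{Lescop,BL}. Let $v,v'$ be their positive unit normals for some metric, let $\sigma$ be the orthogonal projection of $v'$ to $\eta$, and put
$$T=\{p\in N : v'(p)=-v(p)\}.$$
After a small perturbation of $\eta'$ near this set, $\sigma$ vanishes transversely along $T$. Then $T$ is a link, and $d\sigma$ identifies its normal bundle with $\eta|_T$, which orients $T$. Generic homotopies of $\eta$ and $\eta'$ change $T$ by an oriented cobordism. Hence the \emph{difference class}
$$d(\eta,\eta')=[T]\in H_1(N;\Z)$$
depends only on the two homotopy classes. If $T$ is empty, then linear interpolation of the normals shows that $\eta$ and $\eta'$ are homotopic.

Suppose that $T$ is non-empty and has a Seifert surface $\Sigma$. Applying $d\sigma$ to the inward normal of $T$ in $\Sigma$ gives a nowhere vanishing section $w$ of $\eta|_T$. Let $e(\Sigma)$ be the Euler number of $\eta|_\Sigma$ relative to $w$, that is, the signed number of zeros of a generic extension of $w$ over $\Sigma$.

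\begin{lemma}\label{lem:Pontryagin}
In this situation $\eta'$ is homotopic to $\eta[-e(\Sigma)]$.
\end{lemma}

\begin{proof}
Since $\Sigma$ has boundary, $\eta$ admits a positive orthonormal frame $(e_1,e_2)$ over a regular neighbourhood $W$ of $\Sigma$. By linear interpolation away from $T$ we arrange that $v'=v$ near $\partial W$ and outside $W$; this does not change $T$. In the frame $(e_1,e_2,v)$, the field $v'$ is a map $W\to S^2$ sending $\partial W$ to the north pole. The preimage of the south pole is $T$, framed by $d\sigma^{-1}(e_1)$. Along $T$, the section $w$ winds $e(\Sigma)$ times in total relative to $e_1$. So this framing has $-e(\Sigma)$ twists in total relative to the framing given by $\Sigma$.

Remove a small disk from $\Sigma$ and push the rest into $W\times[0,1]$. This gives a framed cobordism from $T$ to a small unknot with framing $-e(\Sigma)$. By the Pontryagin construction \cite[\S7]{Milnor}, $v'$ is homotopic relative to $\partial W$ to a map that is constant outside a ball and has Hopf invariant $-e(\Sigma)$.
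\end{proof}

\section{Removing the difference by one surgery}

We now prove Proposition~\ref{prop:key}. The surgery will provide $T$ with a Seifert surface, whose Euler number we can prescribe up to parity.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $V$ be a small closed neighbourhood of $L_0$ on which $\eta=\eta'$ is contact. The link $T$ and the perturbation used to define it avoid $V$. Surgery on a Legendrian knot in the interior of $V$ changes $\eta$ and $\eta'$ in the same way, and so leaves $T$ unchanged. If $T$ is empty, any stabilisation of $L_0$ will therefore do. Assume from now on that it is not.

Consider pairs $(L,F)$, where $L$ is an oriented Legendrian knot in the interior of $V$ and $F$ is a Seifert surface of $T\cup L$. Since $[T]+[L_0]=0$, there is such a pair $(L_0,F_0)$. As before, $F$ determines a section $w$ of $\eta|_T$. Let $\tb(L,F)$ be the twisting of the contact framing of $L$ relative to $F$. Let $\rot(L,F)$ be the Euler number of $\eta|_F$ relative to $w$ along $T$ and to the tangent field along $L$. We use two standard modifications of a pair, both supported in a small Darboux ball around a point of $L$.
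\begin{itemize}
\item A stabilisation changes $(\tb,\rot)$ by $(-1,\pm1)$, with the sign of our choice.
\item A connected sum with the right-handed Legendrian trefoil with $\tb=1$ and $\rot=0$, together with its Seifert surface, changes $(\tb,\rot)$ by $(2,0)$. Indeed, $\tb+1$ and $\rot$ are additive under connected sum \cite{EH03}.
\end{itemize}
Let $t=\tb(L_0,F_0)$ and $r=\rot(L_0,F_0)$. For large $m$, add $m$ trefoils and then stabilise $k=t+2m+1$ times. This gives $\tb=-1$, while $\rot$ can be any of $r-k,r-k+2,\ldots,r+k$. Hence every integer of the same parity as $r+t+1$ occurs as $\rot(L,F)$ for a pair with $L$ stabilised and $\tb(L,F)=-1$.

For such a pair, $F$ induces on $L$ the framing of the contact $(+1)$-surgery. So we may assume that $F$ meets a standard neighbourhood $\nu L\subset V$ in an annulus between $L$ and $\partial D$, where $D$ is a fixed meridional disk of the model solid torus that is glued in. Then
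$$\Sigma=(F\setminus\nu L)\cup D$$
is a Seifert surface of $T$ in $N(L)$. The section $\partial_\theta$ extends the tangent field of $L$ over the annulus without zeros. Therefore
$$e(\Sigma)=\rot(L,F)+c,$$
where $c$ is the Euler number of the contact planes over $D$ relative to $\partial_\theta|_{\partial D}$. The number $c$ depends only on the model, and not on $(L,F)$. Thus $e(\Sigma)$ takes all values of one parity, and we can choose $(L,F)$ with $-e(\Sigma)\in\{0,\varepsilon\}$. By Lemma~\ref{lem:Pontryagin}, $\eta'(L)$ is then homotopic to $\eta(L)$ or to $\eta(L)[\varepsilon]$, and the latter is the class of $\eta(L)\#\xi_1$.
\end{proof}

\section{Bounding the contact surgery distances}

Following \cite{KNY}, let $s(M,N)$ be the least number of components of a link in $M$ on which some rational surgery gives $N$. Let $cs((M,\xi),(N,\xi'))$ be the least length of a sequence of contact surgeries with non-zero rational coefficients leading from $(M,\xi)$ to $(N,\xi')$. The lower bound in Theorem~\ref{thm:main} holds because contact $(\pm1)$-surgeries are integral. The upper bound is the first half of the next statement.

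\begin{theorem}\label{thm:general}
Any two contact $3$-manifolds $(M,\xi)$ and $(N,\xi')$ satisfy
\begin{align*}
cs_{\pm1}\big((M,\xi),(N,\xi')\big)&\leq s_\Z(M,N)+3,\\
cs\big((M,\xi),(N,\xi')\big)&\leq s(M,N)+3.
\end{align*}
\end{theorem}

\begin{proof}
Let $K\subset M$ be a link with $n=s_\Z(M,N)$ components on which an integral surgery gives $N$. Frame $K$ so that all surgery coefficients are $-1$. For the second inequality take $n=s(M,N)$ and a rational surgery instead, and frame $K$ so that no coefficient vanishes.

\smallskip\noindent\emph{Step 1: a plane field on $N$.}
Let $U$ be a closed tubular neighbourhood of $K$. Any two plane fields on a solid torus are homotopic, because $S^2$ is simply connected. So a homotopy supported in $U$ turns $\xi$ into a plane field $\tilde\xi$ that is contact near $K$, and for which $K$ is Legendrian with the chosen framing as its contact framing. Let $A\subset U$ be a standard neighbourhood of $K$. Contact surgery on $K$ turns $\tilde\xi$ into a plane field $\eta$ on $N$. On the open set $X=M\setminus U\subset N$, it equals the contact structure $\xi$.

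\smallskip\noindent\emph{Step 2: the knot $L$.}
Since $N\setminus X$ is a tubular neighbourhood of a link, the class $-d(\eta,\xi')$ is represented by a knot in $X$. Take a Legendrian approximation $L_0\subset X$ of it with respect to $\eta$, and another one with respect to $\xi'$. After stabilising one of the two, they are isotopic as oriented framed knots. Then the embeddings of their standard neighbourhoods are ambient isotopic. Moving $\xi'$ by this isotopy, which does not affect $d(\eta,\xi')$, we may assume that $\xi'=\eta$ near $L_0$. Proposition~\ref{prop:key} now gives a stabilised Legendrian knot $L\subset X$ such that $\xi'(L)$ is homotopic to $\eta(L)$ or to $\eta(L)\#\xi_1$. By Lemma~\ref{lem:OT}, both $(M(L),\xi(L))$ and $(N(L),\xi'(L))$ are overtwisted.

\smallskip\noindent\emph{Step 3: counting surgeries.}
By Theorem~\ref{thm:Eliashberg}(1), $\tilde\xi(L)$ is homotopic relative to $A$ to a contact structure $\zeta$ on $M(L)$ with an overtwisted disk outside $A$. As $\tilde\xi(L)$ is homotopic to $\xi(L)$, Theorem~\ref{thm:Eliashberg}(2) shows that $\zeta$ is isotopic to $\xi(L)$. The contact surgery on $K$ from Step~1 turns $\zeta$ into an overtwisted contact structure $\zeta'$ on $N(L)$. It is homotopic to $\eta(L)$, because the surgeries on $K$ and $L$ take place in disjoint sets. By Theorem~\ref{thm:Eliashberg}(2) again, $\xi'(L)$ is isotopic to $\zeta'$ or to $\zeta'\#\xi_1$. We obtain the sequence
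$$(M,\xi)\xrightarrow{\ 1\ }(M(L),\zeta)\xrightarrow{\ n\ }(N(L),\zeta')\xrightarrow{\ \leq1\ }(N(L),\xi'(L))\xrightarrow{\ 1\ }(N,\xi'),$$
where the labels count contact surgeries. The last two arrows come from Lemmas~\ref{lem:xi1} and~\ref{lem:cancel}. The total is at most $n+3$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. With one further input, the third arrow can usually be saved.

\begin{lemma}[Kegel--Onaran {\cite[Corollary~4.3]{KO}}]\label{lem:KO}
If a contact manifold $Y'$ arises from a contact manifold $Y$ by one contact $(+1)$-surgery, then it arises from $Y\#(S^3,\xi_1)$ by one contact $(-1)$-surgery.\qed
\end{lemma}

\begin{corollary}\label{cor:two}
If $s_\Z(M,N)\geq1$, or if one of $\xi$ and $\xi'$ is overtwisted, then
$$cs_{\pm1}\big((M,\xi),(N,\xi')\big)\leq s_\Z(M,N)+2.$$
\end{corollary}

\begin{proof}
We keep the notation of the preceding proof. Only the case where $\xi'(L)$ is isotopic to $\zeta'\#\xi_1$ needs attention.

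If $n\geq1$, the second arrow ends with a contact $(-1)$-surgery from some $Y'$ to $Y=(N(L),\zeta')$. By Lemmas~\ref{lem:cancel} and~\ref{lem:KO}, we can replace it by a contact $(+1)$-surgery from $Y'$ to $Y\#(S^3,\xi_1)$ and omit the third arrow.

If $n=0$, we may assume by symmetry that $\xi'$ is overtwisted. Here $\zeta'$ is isotopic to $\xi(L)$. Let $\xi_{-1}$ be the overtwisted structure on $S^3$ homotopic to $\xi_{std}[-\varepsilon]$, and form $Y=(N,\xi'\#\xi_{-1})$ away from $L$. By Theorem~\ref{thm:Eliashberg}(2), we have $Y\#(S^3,\xi_1)\cong(N,\xi')$, and contact $(+1)$-surgery on $L\subset Y$ gives $(M(L),\xi(L))$. By Lemma~\ref{lem:KO}, the latter is one surgery away from $(N,\xi')$. It is also one surgery away from $(M,\xi)$.
\end{proof}

\begin{remark}
The constant in Corollary~\ref{cor:two} is optimal, since the overtwisted $3$-sphere with $d_3=0$ has distance $2$ from $(S^3,\xi_{std})$ \cite{EKO}. We do not know whether two tight contact structures on the same manifold can have distance $3$.
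\end{remark}

\begin{thebibliography}{BEM15}

\bibitem[BL18]{BL}
R.~Benedetti and P.~Lisca, \emph{Framing 3-manifolds with bare hands}, Enseign. Math. \textbf{64} (2018), 395--413.

\bibitem[BEM15]{BEM}
M.~S. Borman, Y.~Eliashberg, and E.~Murphy, \emph{Existence and classification of overtwisted contact structures in all dimensions}, Acta Math. \textbf{215} (2015), 281--361.

\bibitem[DG01]{DG01}
F.~Ding and H.~Geiges, \emph{Symplectic fillability of tight contact structures on torus bundles}, Algebr. Geom. Topol. \textbf{1} (2001), 153--172.

\bibitem[DG04]{DG04}
F.~Ding and H.~Geiges, \emph{A Legendrian surgery presentation of contact 3-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 583--598.

\bibitem[DGS04]{DGS04}
F.~Ding, H.~Geiges, and A.~I. Stipsicz, \emph{Surgery diagrams for contact 3-manifolds}, Turkish J. Math. \textbf{28} (2004), 41--74.

\bibitem[DGS05]{DGS05}
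F.~Ding, H.~Geiges, and A.~I. Stipsicz, \emph{Lutz twist and contact surgery}, Asian J. Math. \textbf{9} (2005), 57--64.

\bibitem[Eli89]{Eliashberg}
Y.~Eliashberg, \emph{Classification of overtwisted contact structures on 3-manifolds}, Invent. Math. \textbf{98} (1989), 623--637.

\bibitem[EH02]{EH02}
J.~B. Etnyre and K.~Honda, \emph{On symplectic cobordisms}, Math. Ann. \textbf{323} (2002), 31--39.

\bibitem[EH03]{EH03}
J.~B. Etnyre and K.~Honda, \emph{On connected sums and Legendrian knots}, Adv. Math. \textbf{179} (2003), 59--74.

\bibitem[EKO23]{EKO}
J.~B. Etnyre, M.~Kegel, and S.~Onaran, \emph{Contact surgery numbers}, J. Symplectic Geom. \textbf{21} (2023), 1255--1333.

\bibitem[Gei08]{Geiges}
H.~Geiges, \emph{An introduction to contact topology}, Cambridge Studies in Advanced Mathematics, vol.~109, Cambridge University Press, 2008.

\bibitem[Gom98]{Gompf}
R.~E. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. (2) \textbf{148} (1998), 619--693.

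\bibitem[KNY25]{KNY}
M.~Kegel, I.~Nonino, and M.~Yadav, \emph{Contact surgery distance}, 2025, arXiv:2512.14904.

\bibitem[KO23]{KO}
M.~Kegel and S.~Onaran, \emph{Contact surgery graphs}, Bull. Aust. Math. Soc. \textbf{107} (2023), 146--157. Numbering as in arXiv:2201.03505.

\bibitem[Les15]{Lescop}
C.~Lescop, \emph{On homotopy invariants of combings of three-manifolds}, Canad. J. Math. \textbf{67} (2015), 152--183.

\bibitem[Mil65]{Milnor}
J.~W. Milnor, \emph{Topology from the differentiable viewpoint}, University Press of Virginia, 1965.

\end{thebibliography}

\end{document}
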